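\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\renewcommand{\phi}{\varphi}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\R}{\mathbb R}
\title[Relative $K$-stability and properness]{A short proof of the Zhou--Zhu criterion for relative $K$-stability and properness on toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhou and Zhu found a condition on the polytope of a toric manifold which implies relative $K$-stability for toric degenerations and properness of the modified $K$-energy. We give a short direct proof of both results, including the case of equality in their condition. The main step is to integrate the tangent plane inequality of a convex function against a product measure. This bounds the $L^1$-norm of the gradient, which controls all the remaining terms.
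\end{abstract}

\maketitle

\section{Introduction}

Two conditions are central to the existence problem for extremal metrics: relative $K$-stability (\cite{Do}, \cite{Sz}) and properness of the modified $K$-energy. On a toric manifold, the work of Donaldson \cite{Do} turns both into questions about convex functions on a polytope. Zhou and Zhu \cite{ZZ} discovered an easily checked inequality which guarantees both. The purpose of this paper is to simplify the proof of their two main theorems.

Let $(M,\omega_g)$ be a compact toric K\"ahler manifold of dimension $n$ with torus $T=(\mathbb C^*)^n$, where $\omega_g$ is invariant under $G_0=(S^1)^n$. Write its polytope as
\begin{equation}\label{P}
P=\{x\in\R^n:\ \langle l_i,x\rangle<\lambda_i,\ i=1,\dots,d\},
\end{equation}
with $l_i\in\mathbb Z^n$ primitive and $\lambda_i>0$, so that $0\in P$. Let $\bar R$ be the average scalar curvature, $X$ the extremal vector field, $\theta_X$ its potential with mean zero, and $\|\theta_X\|=\max_M|\theta_X|$.

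\begin{theorem}[\cite{ZZ}]\label{T1}
Assume that $M$ is polarized and that
\begin{equation}\label{cond}
\bar R+\|\theta_X\|\le\frac{n+1}{\lambda_i},\qquad i=1,\dots,d.
\end{equation}
Then, with respect to toric degenerations, $M$ is $K$-stable relative to the $\mathbb C^*$-action generated by $X$.
\end{theorem}

The second theorem holds for K\"ahler classes which need not be integral.

\begin{definition}
Let $\mathcal M_{G_0}$ be the set of smooth $G_0$-invariant functions $\phi$ with $\omega_\phi=\omega_g+\ddb\phi>0$, and let $V=\int_M\omega_g^n$. Aubin's functional and the modified $K$-energy are
\begin{align*}
I(\phi)&=\frac1V\int_M\phi\,(\omega_g^n-\omega_\phi^n),\\
\mu(\phi)&=-\frac1V\int_0^1\!\!\int_M\dot\phi_t\,\bigl[R(\omega_{\phi_t})-\bar R-\theta_X(\omega_{\phi_t})\bigr]\,\omega_{\phi_t}^n\,dt,
\end{align*}
where $\phi_t$ joins $0$ to $\phi$ in $\mathcal M_{G_0}$. For $\tau\in T$, the potential $\phi_\tau$ is defined up to a constant by $\omega_{\phi_\tau}=\tau^*\omega_\phi$.
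\end{definition}

\begin{theorem}[\cite{ZZ}]\label{T2}
If \eqref{cond} holds, then there are constants $\delta>0$ and $C$ such that
\begin{equation}\label{proper}
\mu(\phi)\ge\delta\inf_{\tau\in T}I(\phi_\tau)-C\qquad\text{for all }\phi\in\mathcal M_{G_0}.
\end{equation}
\end{theorem}

In terms of the Legendre function $u$ of $\phi$, the energy $\mu$ is essentially $L(u)-\int_P\log\det D^2u\,dx$, where the linear functional $L$ also computes the modified Futaki invariant. The proof in \cite{ZZ} starts from a formula for $L$ obtained by cutting $P$ into cones, and then takes three steps.
\begin{enumerate}
\item The bound $L(u)\ge\lambda\int_{\partial P}u\,d\sigma$ for normalized $u$ is proved by contradiction, using a compactness theorem for convex functions.
\item The determinant term is handled by Donaldson's comparison with a second functional, which is minimized by a solution of an auxiliary Abreu equation.
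\item The integral $\int_Pu\,dx$ is compared with the $J$-functional through Green's formula and a volume estimate for sublevel sets. Then $J$ is compared with $I$.
\end{enumerate}
The later treatments known to us build on this scheme. Delcroix \cite{De} carried the criterion over to spherical varieties, and Delcroix and Jubert \cite{DJ} proved a weighted version by the compactness argument of (1). Nitta and Saito \cite{NS} obtained uniform stability, with strict inequality assumed when $X=0$, and they quote \cite{ZZ} for the passage to properness. Hisamoto's version of that passage \cite{Hi} also derives from \cite{Do} and \cite{ZZ}.

We keep the cone formula of Zhou and Zhu and replace all three steps. For $u\ge u(0)=0$ we show that
\begin{gather*}
L(u)\ge c\int_P|Du|\,dx,\qquad
\int_P\log\det D^2u\,dx\le\varepsilon\int_P|Du|\,dx+C_\varepsilon,\\
I(\phi)\le C\int_P|Du|\,dx+C.
\end{gather*}
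Each estimate is the integral of an elementary pointwise inequality. The first rests on the observation that the two weights in the cone formula have the same total mass. A multiple of $L(u)$ is therefore an integral over $P\times P$, and convexity bounds the integrand from below. No limiting sequence, auxiliary equation, Green function or $J$-functional is needed, and $\delta$ is explicit. The argument also covers the case where $X=0$ and equality holds in \eqref{cond}, which the original argument misses (see Section 5).

The choice of norm is suggested by the theory of moment measures (\cite{BB}, \cite{CK}, \cite{Sa}). The closest work is that of Santambrogio \cite[Sections 2, 3]{Sa}, who bounds both an entropy and a maximal correlation functional from below in terms of a first moment, the latter by means of product couplings. Our Lemma \ref{ent} is the standard entropy bound written on $P$, and Proposition \ref{key} is an analogue of his correlation bound. Bounding $\sup\phi$ by Legendre duality is also standard (cf.\ \cite{BB}). Our contribution is to see that the cone formula makes these ideas applicable to every K\"ahler class satisfying \eqref{cond}. No result of these papers or of \cite{ZZ} is assumed.

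Section 1 recalls how $\mu$ is expressed on $P$. Section 2 reduces properness to a gradient bound for $L$, and Section 3 relates $L$ to the modified Futaki invariant. Sections 1 and 3 contain only known translations, included for completeness. The gradient bound and both theorems are proved in Section 4. Section 5 discusses an example of the equality case.

\section{Donaldson's formula for $\mu(\phi)$}

In this section we fix notation and state the facts that we quote.

On the open orbit, with coordinates $\zeta\in(\mathbb C^*)^n$, put $y_j=\log|\zeta_j|^2$. There $\omega_g=\ddb\psi_0$ for a convex function $\psi_0(y)$ with $D\psi_0(\R^n)=P$. For $\phi\in\mathcal M_{G_0}$ put $\psi=\psi_0+\phi$. We call the Legendre transform $u$ of $\psi$ the \emph{Legendre function} of $\phi$, and write $u_0$ for that of $\phi=0$. Let $|P|$ be the volume of $P$. On the facet $E_i$ where $\langle l_i,x\rangle=\lambda_i$, let $d\sigma$ be $|l_i|^{-1}$ times the Euclidean measure.

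\begin{itemize}
\item[(a)] (\cite{Gu}, \cite{Ab}) The moment map $x=D\psi(y)$ is a diffeomorphism $\R^n\to P$ with inverse $Du$, and it sends $\omega_\phi^n/V$ to $dx/|P|$. With $\ell_i=\lambda_i-\langle l_i,x\rangle$, the function $u-\sum\ell_i\log\ell_i$ is smooth on $\bar P$. In particular $u\in C(\bar P)$, $Du\in L^1(P)$, and
\begin{equation}\label{leg}
\psi(y)=\max_{x\in\bar P}\,\bigl(\langle x,y\rangle-u(x)\bigr).
\end{equation}
Along a path of potentials, $\dot\phi_t(y)=-\dot u_t(x)$.

\item[(b)] (\cite[Section 3]{Do}) For affine $f$ one has $\int_PR(\omega_\phi)f\,dx=\int_{\partial P}f\,d\sigma$. The ordinary $K$-energy of $\phi$ is $(\mathcal F_0(u)-\mathcal F_0(u_0))/|P|$, where
\[
\mathcal F_0(u)=-\int_P\log\det D^2u\,dx+\int_{\partial P}u\,d\sigma-\bar R\int_Pu\,dx
\]
and all the integrals converge.

\item[(c)] (\cite{FM}) As a function of $x$, $\theta_X$ is the $L^2(P)$-projection of $R(\omega_\phi)-\bar R$ onto the affine functions, and it does not depend on $\phi$.
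\end{itemize}

Set
\[
L(u)=\int_{\partial P}u\,d\sigma-\int_P(\bar R+\theta_X)u\,dx,\qquad
\mathcal F(u)=L(u)-\int_P\log\det D^2u\,dx.
\]
By (b) and (c),
\begin{equation}\label{aff}
L(f)=0\qquad\text{for every affine function }f.
\end{equation}
By (a), the term of $\mu(\phi)$ containing $\theta_X$ equals $-|P|^{-1}\int_P\theta_X(u-u_0)\,dx$. Hence (b) gives
\begin{equation}\label{mu}
|P|\,\mu(\phi)=\mathcal F(u)-\mathcal F(u_0).
\end{equation}

A convex function $u$ on $\bar P$ is called \emph{normalized} if $u\ge u(0)=0$.

\begin{lemma}\label{norm}
For each $\phi\in\mathcal M_{G_0}$ one can choose $\tau\in T$, and the constant in $\phi_\tau$, so that the Legendre function of $\phi_\tau$ is normalized and $\mu(\phi_\tau)=\mu(\phi)$.
\end{lemma}

\begin{proof}
Let $\tau$ act by $y\mapsto y+y_0$, where $y_0=Du(0)$. The functions $\psi_0+\phi_\tau$ and $\psi(\cdot+y_0)+u(0)$ have the same Hessian and the same bounded gradient image, so they agree for a suitable choice of the constant. Their Legendre transform is $u-\langle x,y_0\rangle-u(0)$, which is normalized. By \eqref{aff} and \eqref{mu}, $\mu$ is unchanged.
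\end{proof}

\section{A gradient criterion for the properness of $\mu(\phi)$}

In this section we bound $I(\phi)$ and the determinant term by $\int_P|Du|\,dx$. Here $u$ is the Legendre function of $\phi\in\mathcal M_{G_0}$, and $\rho=\max_{\bar P}|x|$.

\begin{lemma}\label{I}
If $u$ is normalized, then
\[
I(\phi)\le\frac{\rho}{|P|}\int_P|Du|\,dx+\max u_0-\min u_0 .
\]
\end{lemma}

\begin{proof}
We apply \eqref{leg} to $\psi$ and $\psi_0$. Since $u\ge0\ge u_0-\max u_0$, we have
\[
\phi=\psi-\psi_0\le\max u_0 .
\]
Since $\psi\ge-u(0)=0$, we also have
\[
-\phi(y)\le\psi_0(y)\le\rho|y|-\min u_0 .
\]
Integrate the first inequality against $\omega_g^n/V$ and the second against $\omega_\phi^n/V$, and add. In the second integral, $y=Du(x)$ and the measure is $dx/|P|$.
\end{proof}

\begin{lemma}\label{ent}
For every $\varepsilon>0$,
\[
\int_P\log\det D^2u\,dx\le\varepsilon\int_P|Du|\,dx+\int_{\R^n}e^{-\varepsilon|y|}\,dy .
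\]
\end{lemma}

\begin{proof}
The inequality $\log t\le t$ gives
\[
\log\det D^2u-\varepsilon|Du|\le e^{-\varepsilon|Du|}\det D^2u .
\]
Integrate over $P$, and substitute $y=Du(x)$ on the right.
\end{proof}

\begin{proposition}\label{crit}
Suppose that, for some $c>0$, all normalized Legendre functions satisfy
\begin{equation}\label{grad}
L(u)\ge c\int_P|Du|\,dx .
\end{equation}
Then \eqref{proper} holds with $\delta=c/(2\rho)$.
\end{proposition}

\begin{proof}
Take $\phi_\tau$ as in Lemma \ref{norm}, and let $u$ be its Legendre function. By \eqref{mu}, \eqref{grad}, Lemma \ref{ent} with $\varepsilon=c/2$, and then Lemma \ref{I},
\[
\mu(\phi)=\mu(\phi_\tau)\ge\frac{c}{2|P|}\int_P|Du|\,dx-C'\ge\frac{c}{2\rho}\,I(\phi_\tau)-C,
\]
where $C'$ and $C$ do not depend on $\phi$.
\end{proof}

\section{The modified Futaki invariant of a toric degeneration}

In this section $M$ is polarized and $P$ is integral. We recall the definition of stability and relate it to $L$. The computation follows \cite[Section 4]{Do} and \cite[Section 3]{ZZ}, except that we keep track of the rounding of weights.

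Let $u$ be a maximum of finitely many affine functions with rational coefficients, and let $K>\max_{\bar P}u$ be an integer. The \emph{toric degeneration} defined by $u$ is the toric variety $\mathcal W\to\mathbb C$ of the polyhedron
\[
\{(x,t):\ x\in\bar P,\ t\le K-u(x)\}.
\]
It carries the $\mathbb C^*$-action $\alpha$ of the last coordinate and the action $\beta$ generated by $X$. As in \cite{ZZ}, it is called \emph{trivial} if $\mathcal W$ is the product $M\times\mathbb C$.

Let $k$ be large and sufficiently divisible. On the central fibre, the sections of the $k$-th power of the polarization have a basis indexed by $B_k=\bar P\cap k^{-1}\mathbb Z^n$. The element indexed by $x$ is the highest lattice point over $kx$ in the dilated polyhedron (\cite[Section 4.2]{Do}). The weights of $\alpha$ and $\beta$ on it are
\[
\alpha_x=\lfloor k(K-u(x))\rfloor,\qquad \beta_x=k\,\theta_X(x),
\]
up to a scaling and a choice of linearization of $\beta$, which do not affect \eqref{Fdef} below.

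Put $d_k=\#B_k$. The Futaki invariant $F(\alpha)$ is the coefficient of $k^{-1}$ in $\sum\alpha_x/(kd_k)$. The inner product $(\alpha,\beta)$ is the coefficient of $k^{n+2}$ in $\sum\alpha_x\beta_x-d_k^{-1}\sum\alpha_x\sum\beta_x$. One defines $F(\beta)$ and $(\beta,\beta)$ in the same way. The modified Futaki invariant of \cite{Sz} is
\begin{equation}\label{Fdef}
F_\beta(\alpha)=F(\alpha)-\frac{(\alpha,\beta)}{(\beta,\beta)}F(\beta),
\end{equation}
where the last term is omitted if $X=0$. In the sign convention of \cite{ZZ}, Theorem \ref{T1} asserts that $F_\beta(\alpha)\le0$, with equality exactly for trivial degenerations.

\begin{proposition}\label{fut}
We have $F_\beta(\alpha)=-(L(u)+2e)/(2|P|)$ for a number $e=e(u)\ge0$. If $u$ is affine, then $e=0$ exactly when the degeneration is trivial.
\end{proposition}

\begin{proof}
For a concave rational piecewise linear function $f$,
\begin{equation}\label{sum}
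\sum_{x\in B_k}f(x)=k^n\int_Pf\,dx+\frac{k^{n-1}}2\int_{\partial P}f\,d\sigma+O(k^{n-2}).
\end{equation}
Indeed, by linearity we may suppose that $f$ is positive with integral coefficients. Then $k\sum f(x)$ is the number of lattice points in $kQ$ minus the number in $k\bar P$, where $Q$ is the region between $\bar P$ and the graph of $f$. The two leading terms of such a count are the volume and half the boundary measure (\cite[Proposition 4.1.3]{Do}). The top and the bottom of $Q$ each have measure $|P|$, and \eqref{sum} follows.

Since $\bar R|P|=\int_{\partial P}d\sigma$, the coefficient of $k^{-1}$ in $\sum f(x)/d_k$ is $(L(f)+\int_P\theta_Xf\,dx)/(2|P|)$. Let $e\ge0$ be the limit of $k^{-n}\sum[k(K-u(x))-\alpha_x]$. It exists by \eqref{sum}, because $\sum\alpha_x$ is a polynomial in $k$. Taking $f=K-u$ and $f=\theta_X$, and using \eqref{aff}, we get
\[
F(\alpha)=-\frac{L(u)+\int_P\theta_Xu\,dx+2e}{2|P|},\qquad
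F(\beta)=\frac{\int_P\theta_X^2\,dx}{2|P|}.
\]
Riemann sums give $(\alpha,\beta)=-\int_P\theta_Xu\,dx$ and $(\beta,\beta)=\int_P\theta_X^2\,dx$. Substituting in \eqref{Fdef} proves the formula.

Now let $u$ be affine. If $Du\in\mathbb Z^n$, then $e=0$, and an integral shear takes the polyhedron to the product of $\bar P$ and a half-line, so $\mathcal W=M\times\mathbb C$. Otherwise some $\partial_ju$ has denominator $q>1$. The central fibre is then multiple, so $\mathcal W$ is not a product. Of any two neighbours in $B_k$ in the $j$-th direction, one loses at least $1/q$ in rounding, so $e>0$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

In this section we prove \eqref{grad}, from which both theorems follow. Let $P_i$ be the cone with vertex $0$ and base $E_i$. Define two weights almost everywhere on $P$ by
\[
b=\frac1{\lambda_i}\ \text{ on }P_i,\qquad w=(n+1)b-\bar R-\theta_X .
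\]
Condition \eqref{cond} implies $w\ge0$, and it will be used in no other way.

\begin{proposition}\label{key}
Suppose that $w\ge0$. Then there is $c>0$ such that \eqref{grad} holds for every normalized convex function $u\in C(\bar P)$ with $Du\in L^1(P)$.
\end{proposition}

\begin{proof}
For any convex $u\in C(\bar P)$ with $Du\in L^1(P)$, put
\[
v(x)=\langle x,Du(x)\rangle-u(x).
\]
The field $x/\lambda_i$ is tangent to the sides of $P_i$, and its normal component on $E_i$ is $|l_i|^{-1}$. So the divergence theorem gives $\int_{E_i}u\,d\sigma=\int_{P_i}(\langle x,Du\rangle+nu)\,b\,dx$. Summing over $i$, we obtain the cone formula of Zhou and Zhu,
\begin{equation}\label{cone}
L(u)=\int_Pu\,w\,dx+\int_Pv\,b\,dx .
\end{equation}
For $u=1$ and $u=x_j$ the left side vanishes by \eqref{aff}. Therefore
\begin{equation}\label{mass}
\int_Pw\,dx=\int_Pb\,dx=:m>0,\qquad\int_Px\,w\,dx=0 .
\end{equation}
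By the second identity,
\[
N(y):=\int_P\max\{\langle z,y\rangle,0\}\,w(z)\,dz=\frac12\int_P|\langle z,y\rangle|\,w(z)\,dz .
\]
By the first, $w>0$ on a set of positive measure. Thus $N$ is a norm on $\R^n$, and $\kappa=\min_{|y|=1}N(y)$ is positive.

Now let $u$ be normalized, and let $x$ be a point where it is differentiable. The graph of $u$ lies above its tangent plane at $x$, that is,
\[
u(z)+v(x)\ge\langle z,Du(x)\rangle\qquad\text{for all }z\in P.
\]
Taking $z=0$ shows that $v(x)\ge0$. As $u\ge0$ too, we have
\[
u(z)+v(x)\ge\max\{\langle z,Du(x)\rangle,0\}.
\]
Integrate this over $P\times P$ against $w(z)\,b(x)\,dz\,dx$. By \eqref{cone} and \eqref{mass}, the left side becomes $mL(u)$. Hence
\[
mL(u)\ge\int_PN(Du)\,b\,dx\ge\frac{\kappa}{\max_i\lambda_i}\int_P|Du|\,dx .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $u$ define a toric degeneration. Suppose first that $u$ is not affine on $P$, so that the central fibre is reducible and the degeneration is not trivial. Subtracting a supporting affine function at $0$ gives a normalized function $\tilde u\not\equiv0$. By \eqref{aff} and Proposition \ref{key}, $L(u)=L(\tilde u)>0$. Hence $F_\beta(\alpha)<0$ by Proposition \ref{fut}.

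If $u$ is affine, then $L(u)=0$. Proposition \ref{fut} gives $F_\beta(\alpha)\le0$, with equality exactly when the degeneration is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By (a), Proposition \ref{key} applies to normalized Legendre functions. Proposition \ref{crit} then gives \eqref{proper}, with
\[
\delta=\frac{\kappa}{2\rho\,m\max_i\lambda_i}.\qedhere
\]
\end{proof}

\begin{remark}
The boundary estimate of step (1) in the Introduction is a by-product. For normalized $u$ we have $u\le\langle x,Du\rangle\le\rho|Du|$, and so
\[
\int_{\partial P}u\,d\sigma=\int_P(\langle x,Du\rangle+nu)\,b\,dx\le\frac{(n+1)\rho}{c\,\min_i\lambda_i}\,L(u).
\]
\end{remark}

\section{The equality case on $\mathbb{CP}^2\#3\overline{\mathbb{CP}^2}$}

In this section we show that $w$ can vanish on an open set. The example is taken from the family in \cite[Section 6]{ZZ}. For $1\le s<2$, consider the hexagon
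\[
P=\{(x_1,x_2):\ -s<x_j<1,\ j=1,2,3\},\qquad x_3=-x_1-x_2 .
\]
The cyclic permutation of $x_1,x_2,x_3$ preserves $P$ and $d\sigma$, which forces $\theta_X=0$. Three edges have measure $2s-1$ and three have measure $2-s$. Hence
\[
|P|=\tfrac32(4s-1-s^2),\qquad \bar R=\frac{2(1+s)}{4s-1-s^2},
\]
and \eqref{cond} is equivalent to $s\le1+\sqrt{10}/5$. At the endpoint $\bar R=3/s$, so $w$ vanishes identically on three of the six cones.

The proofs in the 2006 version of \cite{ZZ} use that the zeros of $w$ lie in finitely many hyperplanes, so they do not apply to this class. Equality with $X=0$ is excluded in \cite{NS}. It is allowed in \cite{DJ}, but the equation $\langle x,Du\rangle=u$ obtained there for the limit function gives, by itself, only homogeneity. In Proposition \ref{key} this case needs no separate treatment: by \eqref{mass}, the measure $w\,dx$ has positive mass and barycenter $0$, wherever $w$ may vanish.

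\end{document}
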